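\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{A Bounded Number of Laminar Families for Narrow Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph with $t$ edge-disjoint spanning trees, call a cut \emph{narrow} if it has at most $(2-\eps)t$ edges. For $\eps>1/2$ the narrow cuts form a laminar family, but for smaller $\eps$ they may cross. Klein, Olver, and Yeoh conjectured that they can always be partitioned into a number of laminar families that depends only on $\eps$. This was known when the edge connectivity is so large that all narrow cuts are near-minimum cuts.

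\medskip
We prove the conjecture, with $O(\eps^{-3}\log(2/\eps))$ families. The proof finds chains inside the system of narrow cuts and applies the partition inequalities to the layers of these chains.

\medskip
We then prove a stronger statement: the graph has $O(\eps^{-6}\log^2(2/\eps))$ spanning trees such that every narrow cut is crossed \emph{exactly once} by one of them. Both results hold for arbitrary points of the spanning tree polytope and come with polynomial-time algorithms. A small example shows that at least $\lfloor 1/\eps\rfloor$ families or trees can be necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose an undirected multigraph $G$ on $n$ vertices contains $t$ edge-disjoint spanning trees. Every cut of $G$ has at least $t$ edges, and a cut with fewer than $2t$ edges is crossed exactly once by one of the trees. We study the cuts with at most $(2-\eps)t$ edges, which we call narrow.

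Cuts of this kind are central in algorithms for the path versions of the Traveling Salesperson Problem. There the tree packing comes from a linear program whose constraints force the narrow cuts to form a single chain~\cite{AKS}. Friggstad, Gupta, and Singh~\cite{FGS} used such a chain to bound the integrality gap for asymmetric TSP paths. They showed that the layers between consecutive narrow cuts are well connected, and joined a tree in each layer into a spanning tree that crosses each of these cuts only once.

For a general tree packing, the narrow cuts need not be nested or even laminar. Klein, Olver, and Yeoh~\cite{KOY} met these cuts in their proof of Pritchard's conjecture on removing a spanning tree from a highly connected graph. They observed that the cuts with fewer than $3t/2$ edges are laminar. They also showed that if $G$ is $(2-\eps)t$-edge-connected and $\eps<4/5$, then the cuts with fewer than $(2-\frac34\eps)t$ edges split into $13\eps^{-2}$ laminar families. Their algorithm raises the connectivity in several rounds in order to meet this hypothesis. They conjectured that the hypothesis can be dropped~\cite[Conjecture~1.2]{KOY}: the narrow cuts should always split into $f(\eps)$ laminar families, for some function $f$. Sampling trees from the packing gives $O(\eps^{-1}\log(n/\eps))$ families, so the question is whether the dependence on $n$ can be removed. Our first theorem confirms the conjecture.

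\begin{theorem}\label{thm:main}
Let $G$ contain $t$ edge-disjoint spanning trees and let $0<\eps\le1$. The cuts of $G$ with at most $(2-\eps)t$ edges can be partitioned into at most $24\,\eps^{-3}\log_2(40/\eps^3)$ laminar families.
\end{theorem}

The cuts that a fixed spanning tree crosses exactly once form a laminar family. The converse fails: a laminar family need not arise in this way from a spanning tree of $G$. Still, we show that a bounded number of trees suffices. Thus trees like the one built in~\cite{FGS} exist for every tree packing, provided that a few of them may share the narrow cuts.

\begin{theorem}\label{thm:trees}
Let $G$ contain $t$ edge-disjoint spanning trees and let $0<\eps\le1$. There are $O(\eps^{-6}\log^2(2/\eps))$ spanning trees of $G$ such that every cut with at most $(2-\eps)t$ edges is crossed exactly once by at least one of them.
\end{theorem}

The trees in Theorem~\ref{thm:trees} may share edges, and they need not belong to the given packing. We prove both theorems for fractional tree packings, and both proofs give algorithms that run in time polynomial in the input size and $1/\eps$. Section~\ref{sec:example} shows that $\lfloor1/\eps\rfloor$ families can be necessary. Hence the best bound in each theorem is polynomial in $1/\eps$, and the threshold $2t$ cannot be reached.

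\subsection{Our Approach}
\label{sec:approach}

We start from the idea of~\cite{FGS}: a chain of narrow cuts slices the graph into layers, and partition inequalities say how the layers are connected. In our setting there is no chain to begin with. However, the narrow cuts that cross one \emph{fixed} narrow cut can be covered by fewer than $2/\eps$ chains, so the idea can be used locally.

The difficulty is that the narrow cuts can branch to unbounded depth, with each cut containing many disjoint smaller ones. Suppose a narrow cut $W$ contains many disjoint narrow cuts $U_i$, and that each $U_i$ is crossed by a narrow cut $Z_i$ that also crosses $W$. We extract a chain from the $Z_i$ and slice $W$ along it. Each $U_i$ has a boundary that is at least $\eps t$ edges short of $2t$. The partition inequality shows that this shortfall is made up by edges that bypass the $U_i$ inside $W$. Consequently some $Z_i$ has at least $\eps t/2$ more edges inside $W$ than inside $U_i$. A narrow cut has fewer than $2t$ edges, so it can afford only $O(1/\eps)$ such increases.

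To supply the cuts $Z_i$ we run breadth-first search in the crossing graph, a device from Gy\'arf\'as's proof that circle graphs are $\chi$-bounded~\cite{Gyarfas}. Within one level of the search, the argument above limits the branching. Once the branching is gone, Dilworth's theorem completes the proof of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:trees}, we split each chain into a few subchains on which the construction of~\cite{FGS} works: a tree inside every layer, and a single edge from each layer to the next. We then cut a laminar family into pieces, each made of few chains. Bounding the degrees of the trees keeps the edges chosen for one piece away from the pieces far below it.

\subsection{Other Related Work}
\label{sec:related}

The chain of narrow cuts for symmetric TSP paths is due to An, Kleinberg, and Shmoys~\cite{AKS}. Gao~\cite{Gao} found a single spanning tree that crosses each of these cuts once, and Gottschalk and Vygen~\cite{GV} built convex combinations from trees of this kind. Cheriyan, Friggstad, and Gao~\cite{CFG} studied the narrow cuts for connected $T$-joins. All these results use that the cuts of even parity have value at least $2$ in the linear program, which rules out crossings. Trees that cross a small cut once or twice are also the basis of the minimum cut algorithms of Karger~\cite{Karger} and Thorup~\cite{Thorup}.

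Klein, Olver, and Yeoh~\cite{KOY} give two proofs of their bound. The first uses the polygon representation of near-minimum cuts~\cite{BG}. The second bounds the maximum degree of the crossing graph, by counting tree edges across disjoint and nested cuts that cross a given one. They point out that without the connectivity hypothesis the polygon representation does not apply and the degree can be unbounded. We borrow their method of averaging over the trees. In particular, Lemma~\ref{lem:width}(a) is their bound on the clique number of the crossing graph.

Klein and Olver~\cite{KO} showed how to find a spanning tree that is thin on a given laminar family, and this is what makes a partition into few laminar families useful in~\cite{KOY}. A recent manuscript of OpenAI~\cite{OpenAI} proves the strong thin tree conjecture, which gives one tree crossing every narrow cut $O(1)$ times. Such a tree does not by itself limit the crossings among the cuts. For instance, a Hamiltonian path of a cycle crosses every minimum cut at most twice, although $\lfloor n/2\rfloor$ of these cuts pairwise cross. We use neither of these thin tree results.

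\subsection{Notation and Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a multigraph with a fixed root $r\in V$. We identify a \emph{cut} with its side not containing the root, so a cut is a nonempty set $U\subseteq V\setminus\{r\}$. We write $\partial(U)$ for the edges with exactly one end in $U$, and $E(U)$ for the edges with both ends in $U$. For $F\subseteq E$ let $\partial_F(U)=\partial(U)\cap F$, and for $x\in\mathbb R^E$ let $x(F)=\sum_{e\in F}x_e$. When we contract a vertex set we delete the resulting loops, and all other edges keep their identities.

A set $Z$ \emph{splits} $U$ if both $U\cap Z$ and $U\setminus Z$ are nonempty. Two cuts \emph{cross} if each splits the other. A family of cuts is \emph{laminar} if no two members cross. Chains and antichains are taken with respect to inclusion, and the \emph{top} of a chain is its largest member. A \emph{chain system} is a union of chains whose tops are pairwise disjoint. Every chain system is laminar.

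We use the following standard facts; see, e.g.,~\cite{Schrijver}.
\begin{itemize}
\item (Dilworth) A family whose antichains have at most $w$ members can be partitioned into at most $w$ chains.
\item (Gallai and Milgram) The vertices of a digraph whose independent sets have at most $w$ members can be partitioned into at most $w$ directed paths.
\item If no point lies in more than $w$ members of a list of intervals, then the list can be partitioned into at most $w$ lists of pairwise disjoint intervals.
\item If all indegrees, or all outdegrees, of a loopless digraph are at most $d$, then its underlying graph is $2d$-degenerate and hence $(2d+1)$-colorable.
\end{itemize}

\section{The Partitioning Algorithm}
\label{sec:algorithm}

From now on we fix $0<\eps\le1$, a vector $x\in\mathbb R_{\ge0}^E$, and a random spanning tree $\bT$ of $G$ such that
\begin{equation}\label{eq:marginals}
\Pr[e\in\bT]\le x_e\qquad\text{for all }e\in E.
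\end{equation}
For Theorems~\ref{thm:main} and~\ref{thm:trees}, take $x_e=1/t$ and let $\bT$ be a uniformly random tree of the packing. More generally, $x$ may be any point of the spanning tree polytope. Such a point can be written in polynomial time as an explicit convex combination of spanning trees~\cite{Schrijver}.

For a partition $\pi$ of $V$ into nonempty parts, let $\partial(\pi)$ be the set of edges joining different parts. Every spanning tree has at least $|\pi|-1$ such edges, so~\eqref{eq:marginals} gives the \emph{partition inequality}
\begin{equation}\label{eq:partition}
x(\partial(\pi))\ge|\pi|-1.
\end{equation}

\begin{definition}[Narrow and tight cuts]
A cut $U$ is \emph{$\eps$-narrow}, or just \emph{narrow}, if $x(\partial(U))\le2-\eps$. It is \emph{tight} in a spanning tree $T$ if $|\partial_T(U)|=1$.
\end{definition}

\begin{claim}\label{clm:basic}
Every narrow cut is tight in $\bT$ with probability at least $\eps$. For any spanning tree $T$, the tight cuts form a laminar family, and distinct tight cuts are crossed by distinct edges of $T$. If $U$ is tight then $T[U]$ is connected, and if $U\subsetneq W$ are both tight then $T[W\setminus U]$ is connected.
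\end{claim}
\begin{proof}
If $U$ is narrow and is tight with probability $p$, then $2-\eps\ge\E|\partial_\bT(U)|\ge p+2(1-p)$, so $p\ge\eps$. The other statements hold because, when $T$ is rooted at $r$, its tight cuts are exactly the vertex sets of the subtrees hanging below its edges.
\end{proof}

In particular, every narrow cut induces a connected subgraph of $G$. There are at most $(n-1)/\eps$ narrow cuts, and we can list them by inspecting the tight cuts of the trees in the support of $\bT$.

The proof of Theorem~\ref{thm:main} rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $W$ be a narrow cut and let $U_1,\ldots,U_N\subseteq W$ be pairwise disjoint narrow cuts, where $N\ge20/\eps^3$. For each $i$, let $Z_i$ be a narrow cut that crosses both $U_i$ and $W$. Then for some $i$,
\[
x\bigl(\partial(Z_i)\cap E(W)\bigr)\ \ge\ x\bigl(\partial(Z_i)\cap E(U_i)\bigr)+\frac\eps2 .
\]
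\end{lemma}

Here is how the algorithm uses it. We first sort the narrow cuts into breadth-first levels of the crossing graph. Within a level, we group each cut $U$ by the largest weight that a neighbor from the previous level has inside $U$. By Lemma~\ref{lem:key}, no cut contains many disjoint cuts of its own group. A further subdivision ensures that no cut contains even two disjoint ones. We then cover each resulting family by as few chains as possible, and color the chains so that those with intersecting tops get different colors. These steps are carried out in Section~\ref{sec:laminar}.

\subsection{The Structure of Narrow Cuts}
\label{sec:structure}

To find chains among the narrow cuts, we bound the size of certain antichains.

\begin{lemma}\label{lem:width}
Let $\cA$ be an antichain of narrow cuts.
\begin{enumerate}
\item[(a)] If the members of $\cA$ pairwise intersect, then $|\cA|\le1/\eps$.
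\item[(b)] If some narrow cut $Z$ splits every member of $\cA$, then $|\cA|<2/\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the number of members of $\cA$ that are tight in $\bT$. By Claim~\ref{clm:basic}, $\E[X]\ge\eps|\cA|$. The tight members form a laminar antichain, so they are pairwise disjoint. In case~(a) this gives $X\le1$.

In case~(b), each tight member $U$ induces a connected subgraph of $\bT$ and is split by $Z$, so $E(U)$ contains an edge of $\partial_\bT(Z)$. Disjoint members contain different edges. Hence $X\le|\partial_\bT(Z)|$, and $\E[X]\le x(\partial(Z))<2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We first select indices for which the $Z_i$ form a chain and the $U_i$ lie at separate places along it. Every $Z_i$ is split by $W$. By Lemma~\ref{lem:width}(b) and Dilworth's theorem, the cuts $Z_i$ are covered by fewer than $2/\eps$ chains. So, after renumbering,
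\[
Z_1\subseteq Z_2\subseteq\cdots\subseteq Z_p\qquad\text{for some }p>\eps N/2 ,
\]
where repetitions are allowed.

For $i\le p$, let $I_i$ be the set of $j\le p$ such that $Z_j$ splits $U_i$. Since $Z_j\cap U_i$ grows with $j$, the set $I_i$ is an interval containing $i$. We have $Z_j\cap U_i=\emptyset$ to the left of this interval and $U_i\subseteq Z_j$ to its right. The $U_i$ form an antichain, so by Lemma~\ref{lem:width}(b) each $j$ lies in fewer than $2/\eps$ of the intervals. Therefore we can select more than $\eps p/2>5/\eps$ indices whose intervals are pairwise disjoint.

Put $m=\lceil2/\eps\rceil-1$, so that $m\ge1$ and $2m+1\le5/\eps$. Keep $2m+1$ of the selected indices, and renumber them as $1,\ldots,2m+1$ without changing their order. Now
\begin{equation}\label{eq:separated}
U_a\subseteq Z_b\quad\text{and}\quad U_b\cap Z_a=\emptyset\qquad\text{for all }1\le a<b\le2m+1 .
\end{equation}

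We slice $W$ along the even-numbered cuts. Let $B_i=U_{2i}$ and $Y_i=Z_{2i}$ for $1\le i\le m$, and let $Y_0=\emptyset$ and $Y_{m+1}=V$. Define the layers
\[
L_j=\bigl(W\cap(Y_{j+1}\setminus Y_j)\bigr)\setminus(B_1\cup\cdots\cup B_m),\qquad0\le j\le m .
\]
By~\eqref{eq:separated}, $L_j$ contains $U_{2j+1}$ and so is nonempty. Thus
\[
V\setminus W,\quad B_1,\ldots,B_m,\quad L_0,\ldots,L_m
\]
is a partition of $V$ into $2m+2$ nonempty parts. Let $F$ be the set of edges joining two different layers. Any other edge between two parts lies in $\partial(W)$ or in some $\partial(B_i)$, and these $m+1$ cuts are narrow. So~\eqref{eq:partition} gives
\[
2m+1\ \le\ (m+1)(2-\eps)+x(F),\qquad\text{that is,}\qquad x(F)\ \ge\ (m+1)\eps-1 .
\]
Since $(m+1)\eps\ge2$, the last quantity is at least $(m+1)\eps/2$.

Every edge of $F$ lies in one of $\partial(Y_1),\ldots,\partial(Y_m)$. Hence $x(F\cap\partial(Y_i))\ge\eps/2$ for some $i$. The sets $F$ and $E(B_i)$ are disjoint subsets of $E(W)$, and therefore
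\[
x\bigl(\partial(Y_i)\cap E(W)\bigr)\ \ge\ x\bigl(\partial(Y_i)\cap E(B_i)\bigr)+\frac\eps2 . \qedhere
\]
\end{proof}

\section{Obtaining the Laminar Families}
\label{sec:laminar}

The \emph{crossing graph} has the narrow cuts as its vertices, with an edge between every two that cross. Its independent sets are the laminar families of narrow cuts, so we need to color it with few colors.

\subsection{Limiting the Branching}

In each connected component of the crossing graph, choose a cut that is inclusionwise maximal within the component. \emph{Level $i$} of the component consists of the cuts at distance $i$ from the chosen one. If $U$ is in level $i\ge1$, a \emph{parent} of $U$ is any cut in level $i-1$ that crosses $U$. Every such $U$ has at least one parent. The next lemma adapts an observation of Gy\'arf\'as~\cite{Gyarfas} about intervals.

\begin{lemma}\label{lem:parents}
Let $U\subseteq W$ be cuts in level $i\ge1$ of the same component. Then every parent of $U$ is a parent of $W$.
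\end{lemma}
\begin{proof}
A cut that crosses a subset of $W$ meets $W$ and does not contain $W$. So it either crosses $W$ or is contained in $W$.

Let $Z$ be a parent of $U$, and suppose that it does not cross $W$. Then $Z\subseteq W$. Take a shortest path $Z_0,Z_1,\ldots,Z_{i-1}=Z$ in the crossing graph, starting from the chosen cut $Z_0$. We have $Z_0\not\subseteq W$, because $Z_0$ is maximal and differs from $W$. Let $j\ge1$ be the first index with $Z_j\subseteq W$. The cut $Z_{j-1}$ crosses $Z_j$ and is not contained in $W$, so it crosses $W$. But then $W$ is at distance at most $j<i$ from $Z_0$, a contradiction.
\end{proof}

For a cut $U$ in a level $i\ge1$, define its \emph{load}
\[
\ell(U)=\max\bigl\{x(\partial(Z)\cap E(U)) : Z\text{ is a parent of }U\bigr\}.
\]
Parents are narrow, so $0\le\ell(U)\le2-\eps$.

\begin{lemma}\label{lem:groups}
Each level can be partitioned into at most $4/\eps$ groups such that no cut contains $20/\eps^3$ or more pairwise disjoint cuts of its own group.
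\end{lemma}
\begin{proof}
Level $0$ is a single cut, so consider a later level. Group its cuts by the value of $\lfloor2\ell(U)/\eps\rfloor$. There are at most $4/\eps$ groups, and two loads in the same group differ by less than $\eps/2$.

Suppose that $W$ contains pairwise disjoint cuts $U_1,\ldots,U_N$ of its own group, with $N\ge20/\eps^3$. Let $Z_i$ be a parent of $U_i$ attaining $\ell(U_i)$. By Lemma~\ref{lem:parents}, $Z_i$ is also a parent of $W$. Lemma~\ref{lem:key} now gives an index $i$ with
\[
\ell(W)\ \ge\ x(\partial(Z_i)\cap E(W))\ \ge\ \ell(U_i)+\eps/2 ,
\]
a contradiction.
\end{proof}

Call a family \emph{unbranched} if no member contains two disjoint members.

\begin{lemma}\label{lem:unbranch}
If no member of a family $\cF$ of cuts contains more than $N$ pairwise disjoint members, where $N\ge1$, then $\cF$ can be partitioned into at most $1+\log_2N$ unbranched families.
\end{lemma}
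\begin{proof}
Assign ranks to the members in order of increasing size. The rank of $W$ is $0$ if $W$ contains no two disjoint members. Otherwise it is the maximum of $1+\min\{\mathrm{rank}(U),\mathrm{rank}(U')\}$ over disjoint members $U,U'\subseteq W$. The members of any one rank form an unbranched family. By induction, a member of rank $j$ contains $2^j$ pairwise disjoint members, so all ranks are at most $\log_2N$.
\end{proof}

\subsection{Coloring the Chains}

\begin{lemma}\label{lem:color}
An unbranched family $\cF$ of narrow cuts can be partitioned into at most $3/\eps^2$ chain systems.
\end{lemma}
\begin{proof}
Partition $\cF$ into the minimum possible number of chains. We claim that each $W\in\cF$ contains at most $1/\eps$ of their tops. The members of $\cF$ inside $W$ pairwise intersect, so by Lemma~\ref{lem:width}(a) every antichain among them has size at most $1/\eps$. If more than $1/\eps$ tops were inside $W$, then their chains would lie entirely inside $W$. Dilworth's theorem would let us replace these chains by fewer, contrary to minimality.

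Fix a top $Y$ and consider all tops that meet it, including $Y$ itself. Each of them is either contained in $Y$ or split by $Y$. By the two parts of Lemma~\ref{lem:width}, an antichain among them has fewer than $3/\eps$ members. So these tops can be covered by fewer than $3/\eps$ chains of tops. By the claim, each such chain has at most $1/\eps$ members. Hence fewer than $3/\eps^2$ tops meet $Y$.

We can therefore color the tops greedily with at most $3/\eps^2$ colors so that tops of equal color are disjoint. Give each chain the color of its top. Every color class is a chain system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:groups},~\ref{lem:unbranch}, and~\ref{lem:color}, each level of each component of the crossing graph has a proper coloring with at most
\[
\frac4\eps\cdot\log_2\!\Bigl(\frac{40}{\eps^3}\Bigr)\cdot\frac3{\eps^2}
\]
colors. An edge of the crossing graph lies within one level or joins consecutive levels of one component. So we may use one set of colors for all even levels and a second set for all odd levels.
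\end{proof}

Levels, loads, and ranks can be computed directly from the list of narrow cuts, and a minimum chain partition can be found by bipartite matching. The partition is thus found in polynomial time.

\section{Crossing Narrow Cuts Exactly Once}
\label{sec:trees}

Theorem~\ref{thm:trees} follows by applying the next result to each of the families given by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:laminartrees}
For every laminar family $\cL$ of narrow cuts, there are $O(\eps^{-3}\log(2/\eps))$ spanning trees of $G$ such that each member of $\cL$ is tight in one of them.
\end{theorem}

We will need the rounding theorem of Kir\'aly, Lau, and Singh for matroid bases with upper bounds.

\begin{theorem}[\cite{KLS}]\label{thm:kls}
Let $E_1,\ldots,E_p$ be subsets of the ground set of a matroid, with each element in at most $\Delta\ge1$ of them, and let $b_1,\ldots,b_p$ be integers. If the base polytope contains a point $z$ with $z(E_i)\le b_i$ for all $i$, then one can find in polynomial time a base $B$ with $|B\cap E_i|\le b_i+\Delta-1$ for all $i$.
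\end{theorem}

\subsection{Trees for a Chain System}

The \emph{layers} of a chain $U_1\subsetneq\cdots\subsetneq U_k$ are the sets $U_1,U_2\setminus U_1,\ldots,U_k\setminus U_{k-1}$. An edge is \emph{private} to $U_i$ if it lies in $\partial(U_i)$ and in no other cut of the chain. For $i<k$, such an edge joins the $i$th layer to the next one. The construction of~\cite{FGS} needs well-connected layers and enough weight on private edges. We obtain both by passing to subchains.

\begin{lemma}\label{lem:subchains}
Every chain of narrow cuts can be partitioned into at most $24/\eps^2$ subchains, each with the following properties.
\begin{enumerate}
\item[(i)] For each member, the edges private to it in the subchain have total $x$-value at least $\eps/3$.
\item[(ii)] Any two consecutive members are both tight in $\bT$ with probability at least $\eps^2/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
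When a member $U$ is tight in $\bT$, let $f_U$ be the edge of $\partial_\bT(U)$. Say that a member $W$ is \emph{likely} for $U$ if
\[
\Pr\bigl[f_U\in\partial(W)\mid U\text{ is tight}\bigr]\ge1/3 .
\]
The events $f_U\in\partial(W)$ for the members $W\supseteq U$ are nested, and so are those for the members $W\subseteq U$. Hence, given that $U$ is tight, the probability that $f_U$ lies in some cut that is not likely for $U$ is less than $2/3$. By~\eqref{eq:marginals}, the edges of $\partial(U)$ that lie in no such cut have total $x$-value at least $\eps/3$.

Now fix $W$. Distinct tight cuts have distinct edges $f_U$, so
\[
\sum_U\Pr\bigl[U\text{ is tight and }f_U\in\partial(W)\bigr]\ \le\ \E|\partial_\bT(W)|\ <\ 2 .
\]
Every $U$ for which $W$ is likely contributes at least $\eps/3$ to this sum. So there are fewer than $6/\eps$ such $U$, one of which is $W$. Draw an arc from $U$ to $W$ whenever $W\ne U$ is likely for $U$. The maximum indegree $d$ satisfies $d+1<6/\eps$, so the underlying graph can be colored with fewer than $12/\eps$ colors. Every subchain of a color class has property~(i).

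Within a color class, form a new digraph with an arc from $U$ to $W$ if $U\subsetneq W$ and both are tight with probability at least $\eps^2/5$. Let $m=\lceil2/\eps\rceil\le3/\eps$. If $m$ members were independent in this digraph, then by inclusion--exclusion at least one of them would be tight with probability at least
\[
m\eps-\binom m2\frac{\eps^2}5\ \ge\ 2-\frac9{10}\ >\ 1 .
\]
So independent sets have at most $m-1<2/\eps$ members. By the Gallai--Milgram theorem, the color class splits into fewer than $2/\eps$ directed paths. Each path is a subchain with property~(ii).
\end{proof}

The last digraph is acyclic, so the paths can be found by bipartite matching. We now build the trees. The degree bound in the next lemma is needed in Section~\ref{sec:assemble}.

\begin{lemma}\label{lem:system}
Let $\cS$ be a chain system of narrow cuts, possibly empty. Let $M\subseteq V$ be a set of vertices with $x(\partial(\{v\}))\le2$ for all $v\in M$. There is a nonempty list of at most $360/\eps^3$ spanning trees such that each member of $\cS$ is tight in one of them, and each vertex of $M$ has degree at most $35/\eps^2$ in each of them.
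\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:subchains} to every chain of $\cS$, and for each $j$ collect the $j$th subchains. This splits $\cS$ into at most $24/\eps^2$ chain systems whose chains satisfy~(i) and~(ii). It suffices to treat one such system with at most $15/\eps$ trees.

\medskip\noindent\emph{Inside the tops.}
Form the direct sum of the following matroids: for each layer $L$, the graphic matroid of $G[L]$, and for each member $U$, the uniform matroid of rank one on the edges private to $U$. An edge may be private to two different tops, in which case we use two copies of it. All other edges occur at most once.

Condition $\bT$ on the event that the one or two cuts defining a layer $L$ are tight. By Claim~\ref{clm:basic} and~(ii), this gives a random spanning tree of $G[L]$ with marginals at most $5x/\eps^2$. On the edges private to $U$, scale $x$ to have total value $1$. By~(i), the scaling factor is at most $3/\eps$. Together these vectors form a point of the base polytope that is at most $5x_e/\eps^2$ on each copy of an edge $e$. Its value on the elements incident to a vertex of $M$ is at most $20/\eps^2$. Theorem~\ref{thm:kls} with $\Delta=2$ gives a base in which each vertex of $M$ has degree at most $20/\eps^2+2$.

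For each top $Y$, this base consists of a spanning tree $J_Y$ of $G[Y]$ and an edge $e_Y\in\partial(Y)$. Every other member $U$ of the chain of $Y$ satisfies $|\partial_{J_Y}(U)|=1$ and $e_Y\notin\partial(U)$.

\medskip\noindent\emph{Between the tops.}
Contract each top to a single vertex, and call the resulting graph $G'$. The image of $\bT$ contains a spanning tree of $G'$, so the spanning tree polytope of $G'$ contains a point $z\le x$. Let $q=\lceil4/\eps\rceil\le5/\eps$. Replace each edge of $G'$ by $q$ parallel copies, and take the $q$-fold union of the graphic matroid. Its bases are the unions of $q$ disjoint spanning trees, and giving the value $z_e$ to each copy of $e$ yields a point of its base polytope.

For a top $Y$, this point has value at most $q(2-\eps)\le2q-4$ on the copies of edges in $\partial(Y)$. For $v\in M$, it has value at most $2q$ on the copies of edges incident to $v$ in $G$. Each element is in at most four of these sets. Theorem~\ref{thm:kls} with $\Delta=4$ gives spanning trees $Q_1,\ldots,Q_q$ of $G'$ that have, in total, at most $2q-1$ edges at each top and at most $2q+3$ edges at each $v\in M$. In particular, every top is a leaf of some $Q_j$. Assign it to one such index $j$.

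\medskip\noindent\emph{Putting the pieces together.}
Draw an arc from a top $Y$ to a different top $Y'$ if $e_Y$ has an end in $Y'$. All outdegrees are at most one, so the tops have a proper $3$-coloring. For each index $j$ and each color, let $\mathcal Y$ be the set of tops with that index and color, which may be empty.

Delete the members of $\mathcal Y$ from $Q_j$. They are leaves other than the root, so a tree remains. Reattach each $Y\in\mathcal Y$ by the edge $e_Y$, whose other end lies in no member of $\mathcal Y$. Finally, expand every top $Y$ of the system into its tree $J_Y$. The result is a spanning tree of $G$. For $Y\in\mathcal Y$, its only edge in $\partial(Y)$ is $e_Y$, so all members of the chain of $Y$ are tight in it.

We have built $3q\le15/\eps$ trees. In each of them, a vertex of $M$ has degree at most $20/\eps^2+2+2q+3\le35/\eps^2$.
\end{proof}

\subsection{Trees for a Laminar Family}
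\label{sec:assemble}

A laminar family may branch too deeply to be a union of few chain systems. We divide it into pieces of bounded branching, and treat alternate generations of pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:laminartrees}]
Let $D=C\eps^{-6}$ and
\[
K=\bigl\lfloor2880\,\eps^{-3}\bigl(1+\log_2(D+4/\eps)\bigr)\bigr\rfloor ,
\]
where the absolute constant $C$ is large enough that $140\,\eps^{-2}K\le D$ for all $\eps\in(0,1]$. Then $K=O(\eps^{-3}\log(2/\eps))$. We construct $2K$ trees.

\medskip\noindent\emph{Restricting to one set.}
Let $A\in\cL$. Each component of $\bT[A]$ is incident to an edge of $\partial_\bT(A)$, and $G[A]$ is connected. So we can extend $\bT[A]$ to a spanning tree of $G[A]$ by adding at most $|\partial_\bT(A)|-1$ edges, chosen by some fixed rule. Let $y^A_e$ be the probability that $e$ is added. Then $y^A(E(A))\le1$, and the extended tree satisfies~\eqref{eq:marginals} on $G[A]$ for the vector $x^A=x|_{E(A)}+y^A$. For $A=V$, put $y^A=0$ and $x^A=x$.

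For $U\subseteq A$ let $\mu_A(U)=\sum_{v\in U}y^A(\partial(\{v\}))$. This is additive over disjoint sets, and $\mu_A(A)\le2$. If $U\in\cL$ and $\mu_A(U)\le\eps/2$, then the edges of $G[A]$ leaving $U$ have $x^A$-value at most $2-\eps/2$.

\medskip\noindent\emph{Anchors and pins.}
We define a rooted tree of \emph{anchors}, which are members of $\cL\cup\{V\}$. Each anchor $A$ will receive a nonempty set $P(A)\subseteq A$ of at most $D$ \emph{pins}. Once its pins are known, call a member $U\subseteq A$ of $\cL$ \emph{heavy for $A$} if
\[
U\cap P(A)\ne\emptyset\qquad\text{or}\qquad\mu_A(U)>\eps/2 .
\]
Let $\cH(A)$ be the family of these members. It is closed under taking larger members of $\cL$ inside $A$, and it includes $A$ if $A\in\cL$. The \emph{children} of $A$ are the maximal members of $\cL$ inside $A$ that are not heavy for $A$. They are the anchors of the next generation.

The family $\cH(A)$ has at most $D+4/\eps$ pairwise disjoint members. An unbranched laminar family is a chain system. So by Lemma~\ref{lem:unbranch}, $\cH(A)$ is a union of at most $1+\log_2(D+4/\eps)$ chain systems.

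Generation $0$ consists of $V$, with $P(V)=\{r\}$. Then $\cH(V)=\emptyset$, and generation $1$ consists of the maximal members of $\cL$. Contract each of these, and apply Lemma~\ref{lem:system} with $\cS=\emptyset$ and with $M$ the set of contracted vertices. Let $T_*$ be one of the resulting trees. The pins of an anchor of generation $1$ are the ends of edges of $T_*$ that lie in it. There are at most $35/\eps^2\le D$ of them.

\medskip\noindent\emph{Processing an anchor.}
We process the anchors in order of generation. When we reach $A$, the pins of $A$ and of its children are known, and hence so are its grandchildren. Let $\cF(A)$ be the union of the families $\cH(A')$ over the children $A'$ of $A$. The children are disjoint, so $\cF(A)$ is again a union of at most $1+\log_2(D+4/\eps)$ chain systems.

Let $G_A$ be $G[A]$ with each grandchild of $A$ contracted, and take a pin of $A$ as its root. The graph $G_A$ has a random spanning tree with marginals at most $x^A$. No member of $\cF(A)$ splits a grandchild, since the families $\cH(A')$ are closed upward. Also, the members of $\cF(A)$ and the grandchildren all lie inside children of $A$, so none of them is heavy for $A$. Therefore they all avoid $P(A)$, and they are all $(\eps/2)$-narrow cuts of $G_A$ with respect to $x^A$.

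Apply Lemma~\ref{lem:system} to each of the chain systems, with parameter $\eps/2$ and with $M$ the set of contracted grandchildren. Repeating trees if necessary, we obtain spanning trees $T_A^1,\ldots,T_A^K$ of $G_A$ such that every member of $\cF(A)$ is tight in one of them. Each contracted grandchild has degree at most $140/\eps^2$ in each tree. For a grandchild $B$, let $P(B)$ consist of the ends in $B$ of the edges of these trees. This set is nonempty and has at most $140\,\eps^{-2}K\le D$ vertices, as required.

Children are proper subsets of their anchor, so the process ends. At that point the families $\cF(A)$ partition $\cL$.

\medskip\noindent\emph{The final trees.}
For $1\le j\le K$, put
\[
T^j_{\mathrm{even}}=\bigcup_{A\text{ of even generation}}T_A^j
\qquad\text{and}\qquad
T^j_{\mathrm{odd}}=T_*\cup\bigcup_{A\text{ of odd generation}}T_A^j .
\]
Each is obtained from a tree by repeatedly expanding a contracted vertex into a tree, so each is a spanning tree of $G$.

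Let $U\in\cF(A)$ be tight in $T_A^j$, and let $T$ be the final tree with index $j$ and the parity of $A$. We show that no edge $e\in T\setminus T_A^j$ lies in $\partial(U)$.
\begin{enumerate}
\item If $e$ comes from an anchor disjoint from $A$, then it has no end in $U$.
\item If $e$ comes from a descendant of $A$, then both its ends lie in one grandchild of $A$, and $U$ does not split this grandchild.
\item Otherwise $e$ comes from a proper ancestor of $A$ or from $T_*$. In that tree, some anchor $B\supseteq A$ is contracted, and an end of $e$ in $B$ is a pin of $B$. The cut $U$ lies inside a child of $B$, so it contains no pin of $B$. Hence $e$ has no end in $U$.
\end{enumerate}
Thus $U$ is tight in $T$.
\end{proof}

There are $O(n)$ anchors, and every random tree used above is a function of $\bT$. So the construction runs in time polynomial in the input size and $1/\eps$. We have not tried to optimize the constants.

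\section{A Simple Lower Bound Example}
\label{sec:example}

Fix an integer $q\ge2$ and take a cycle on the vertices $v_0,\ldots,v_{2q-1}$, with root $v_0=v_{2q}$ and edges $e_i=v_{i-1}v_i$ for $1\le i\le2q$. Let $G_q$ have $q-1$ parallel copies of each of $e_1,\ldots,e_q$, and $q$ parallel copies of each of $e_{q+1},\ldots,e_{2q}$.

\begin{lemma}\label{lem:example}
The graph $G_q$ has $t=q$ edge-disjoint spanning trees, and it has $q$ pairwise crossing cuts with exactly $(2-1/q)t$ edges each.
\end{lemma}
\begin{proof}
For $1\le i\le q$, the $i$th tree uses one copy of every edge of the cycle except $e_i$. Let $U_i=\{v_i,\ldots,v_{i+q-1}\}$. Then $\partial(U_i)$ consists of the copies of $e_i$ and $e_{i+q}$, so it has $2q-1$ edges. For $i<j\le q$ we have $v_i\in U_i\setminus U_j$, $v_j\in U_i\cap U_j$, and $v_{j+q-1}\in U_j\setminus U_i$. So $U_i$ and $U_j$ cross.
\end{proof}

Taking $q=\lfloor1/\eps\rfloor$ shows that Theorem~\ref{thm:main} can require $\lfloor1/\eps\rfloor$ families, and that Theorem~\ref{thm:trees} can require as many trees. Letting $q$ grow shows that no bound independent of $n$ holds for the cuts with fewer than $2t$ edges.

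\section{Conclusion}

We proved the conjecture of Klein, Olver, and Yeoh that the narrow cuts of a tree packing split into a bounded number of laminar families, and showed that these families can be realized by a bounded number of spanning trees. The optimal number of families lies between $\Omega(\eps^{-1})$ and $O(\eps^{-3}\log(2/\eps))$, and it would be interesting to determine it. A second question concerns marginals. The single tree of~\cite{FGS} can be sampled so that each edge $e$ appears with probability $O(x_e)$. Can the narrow cuts of an arbitrary $x$ be divided into $g(\eps)$ classes, for some function $g$, so that each class is tight in a random spanning tree with marginals at most $g(\eps)\,x$?

\end{document}
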